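\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newenvironment{demo}{\noindent{\em Proof: }}{\hspace*{5mm}$\Box$\bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orb}{\operatorname{orb}}

\title{On the intersection of perfect binary codes\\ and of partitions into perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two intersection problems for arbitrary extended perfect binary codes of length $N=2^m$ and size $M=2^{N-1}/N$ are studied. The problem of Etzion and Vardy, which asks for the possible sizes of the intersection of two codes, is solved outside an exponentially small part of its range. For $m\geq 10$, every even number from $0$ to $M-N2^{25N/32}$ occurs. On the other hand, almost none of the numbers within $N^{1/8}2^{N/2-1}$ of $M$ occurs.

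The problem of Avgustinovich, Lobstein and Solov'eva, which asks for the number of intersection matrices of two partitions into such codes, is solved asymptotically. Almost every nonnegative matrix with even entries and the correct line sums is shown to be an intersection matrix, and the number of these matrices is found up to a factor $1+o(1)$.
\end{abstract}

\section{Introduction and basic definitions}

Let $N=2^m$, $m\geq 4$, and let the coordinates of $\F_2^N$ be indexed by the group $G=\F_2^m$. We identify a vector $x$ with its support and write $|x|$ for its weight. The set of vectors of even weight is denoted by $\E$. An {\em extended perfect code} (briefly, a {\em code}) is a set $C\subset\E$ such that every vector of odd weight is at distance one from exactly one element of $C$. We put
$$M=|C|=2^{N-1}/N,\qquad \mu=2^{N/2-1}.$$
The {\em intersection number} of two codes is $\eta(C_1,C_2)=|C_1\cap C_2|$. Deleting a coordinate is a bijection onto the perfect codes of length $N-1$ which preserves intersection numbers, so all our results also hold for non-extended codes.

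A {\em coloring} is a map $f:\E\to G$ whose $N$ classes are codes, that is, an ordered partition of $\E$ into codes. The {\em intersection matrix} $I(f,g)$ of two colorings has the entries $\eta(f^{-1}(i),g^{-1}(j))$. Intersection numbers are even (see Lemma~\ref{fourier}), so this matrix is {\em admissible}: its entries are nonnegative even integers and all its row and column sums (briefly, {\em line sums}) are $M$.

\medskip
Etzion and Vardy \cite{EV98} asked which intersection numbers are possible. They showed that $2$ occurs and that the largest value for different codes is $M-\mu$. Avgustinovich, Heden and Solov'eva \cite{AHS06} proved that
\begin{equation}\label{AHS}
\text{every even $\eta$ with $0\leq\eta\leq 2^N/N^2$ is an intersection number.}
\end{equation}
This interval is a fraction $2/N$ of the whole range. Further values were found in \cite{HSM10}, and the case $N=16$ is discussed in \cite{OPP10}. Potapov \cite{Pot12} used the Kasami--Tokura theorem to exclude most of the values above $M-2\mu$. For additive perfect codes the problem was studied by Rif\`a, Solov'eva and Villanueva \cite{RSV06}, who also described the group structure of the intersections. Intersection matrices were considered by Avgustinovich, Lobstein and Solov'eva \cite{ALS01}. They asked how many there are and obtained bounds of the form $2^{cN^2}$ and $2^{c'N^3}$.

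\medskip
The paper is organized as follows. The rest of this section collects the facts we need about switchings and Fourier coefficients. Section~\ref{restr} gives restrictions: intersections with additive codes are highly divisible, and almost no number above $M-N^{1/8}\mu$ is an intersection number (Theorem~\ref{gaps}). In Section~\ref{numbers} we construct all even intersection numbers up to $M-N2^{25N/32}$ (Theorem~\ref{main}). In Section~\ref{matrices} we prove that almost all admissible matrices are intersection matrices, and we count them (Theorems~\ref{typical} and~\ref{count}).

\subsection{Cubes and switchings}

A {\em matching} is an involution $\varphi$ of $G$ without fixed points. Its {\em edges} are the pairs $\{g,\varphi g\}$, and $R_\varphi\subset\E$ is the subspace which they span. A {\em $\varphi$-cube} is a coset $Q=x_0+R_\varphi$ in $\E$. Its {\em sign function} $h_Q$, defined up to a global sign, is given by $h_Q(x_0+x)=(-1)^{|x|/2}$ for $x\in R_\varphi$ and is zero outside $Q$. The two signs split $Q$ into two {\em halves} of size $\mu$. A nonzero element $t\in G$ is identified with the matching $g\mapsto g+t$.

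An odd vector adjacent to $Q$ has exactly one neighbor in each half. Hence, if a code contains one half of $Q$, replacing it by the other half gives a code. This is the {\em switching} of $Q$, which goes back to Vasil'ev \cite{Vas62}. It adds $\pm h_Q$ to the indicator function of the code. In the same way, if both halves of a cube are monochromatic in a coloring, we may switch the cube by exchanging their colors.

Let $\sigma(x)=\sum_{g\in x}g\in G$. On the two halves of a $t$-cube, $\sigma$ takes two constant values which differ by $t$. The map $\sigma$ is a coloring, and $H=\{x\in\E \mid \sigma(x)=0\}$ is the extended Hamming code.

We write $\orb(\varphi_1,\ldots,\varphi_k)$ for the number of orbits on $G$ of the group generated by these matchings, and $\langle h,h'\rangle=\sum_x h(x)h'(x)$.

\begin{lemm}\label{cubes}
The dimension of $R_{\varphi_1}+\cdots+R_{\varphi_k}$ is $N-\orb(\varphi_1,\ldots,\varphi_k)$. If a $\varphi$-cube $Q$ meets a $\psi$-cube $Q'$, then
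$$|\langle h_Q,h_{Q'}\rangle|=|Q\cap Q'|=2^{\orb(\varphi,\psi)}.$$
If $\orb(\varphi,\psi)=1$, then every $\varphi$-cube meets every $\psi$-cube.
\end{lemm}

\begin{demo}
The sum consists of the vectors having even weight on every orbit. In particular, it is $\E$ when there is one orbit. The space $R_\varphi\cap R_\psi$ consists of the unions of orbits, and adding one of its elements $x$ multiplies both sign functions by $(-1)^{|x|/2}$.
\end{demo}

\subsection{Fourier coefficients}

For a function $h$ on $\F_2^N$ and $S\subseteq G$, let $\widehat h(S)=\sum_x h(x)(-1)^{|x\cap S|}$ and $\|h\|_A=2^{-N}\sum_S|\widehat h(S)|$. The next lemma is well known.

\begin{lemm}\label{fourier}
For any code $C$, all the numbers $\widehat{1_C}(S)$ are divisible by $2^{N/2}$. Moreover, $C$ is closed under complementation, so intersection numbers are even.
\end{lemm}

\begin{demo}
The function $x\mapsto\sum_g 1_C(x+\{g\})$ is the indicator of the odd vectors. Therefore $(N-2|S|)\widehat{1_C}(S)=0$ for $S\neq\emptyset,G$, while $\widehat{1_C}(\emptyset)=\widehat{1_C}(G)=M$. Only even sets $S$ have nonzero coefficients, which gives the second claim. If $|S|=N/2$, then
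$$M+\widehat{1_C}(S)=\sum_{T\subseteq S}\widehat{1_C}(T)=2^{N/2}\,|\{x\in C\mid x\cap S=\emptyset\}|,$$
and $2^{N/2}$ divides $M$.
\end{demo}

\section{Restrictions on the intersection numbers}\label{restr}

We first observe that most intersection numbers require both codes to be non-additive. As in \cite{RSV06}, a code is {\em additive} if it is the Gray map image of a subgroup of $\Z_2^\alpha\times\Z_4^\beta$, where $\alpha+2\beta=N$.

\begin{prop}
If $C_1$ is an additive code and $C_2$ is any code, then $2^{N/4}$ divides $2N\,\eta(C_1,C_2)$.
\end{prop}

\begin{demo}
The subgroup has index $2N$, so $2N\cdot 1_{C_1}$ is a sum of characters of $\Z_2^\alpha\times\Z_4^\beta$. If $(x,x')$ is the Gray image of $y\in\Z_4$, then
$$i^y=\frac{(-1)^x}{1-i}+\frac{(-1)^{x'}}{1+i}.$$
Thus each character is a combination of the functions $(-1)^{|x\cap S|}$ with coefficients in $(1+i)^{-\beta}\Z[i]\subseteq 2^{-N/4}\Z[i]$. Now sum over $C_2$ and use Lemma~\ref{fourier}.
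\end{demo}

For two arbitrary codes we use the quantitative idempotent theorem. We need the detailed form of the main theorem of Sanders \cite{San20}, which, like that of Green and Sanders \cite{GS08}, also bounds the number of different subgroups. The bound in \cite{San20} is $\exp(K^{4+o(1)})$, and the following weaker one is enough.

\begin{prop}\cite{San20}\label{sanders}
Let $K\geq 1$ and let $h:\F_2^N\to\Z$ satisfy $\|h\|_A\leq K$. Then there are subspaces $U_1,\ldots,U_l$, with $l\leq 2K$, and integers $z_i(W)$ such that
$$h=\sum_{i=1}^l\ \sum_{W\in\F_2^N/U_i}z_i(W)1_W,\qquad \sum_W|z_i(W)|\leq\exp(O(K^5))\ \text{ for each } i.$$
\end{prop}

\begin{theo}\label{gaps}
The interval $[M-N^{1/8}\mu,\,M]$ contains at most $\exp(O(N^{7/8}))$ intersection numbers.
\end{theo}

\begin{demo}
Let $K=N^{1/8}$, let $v=M-\eta(C_1,C_2)\leq K\mu$, and put $h=1_{C_1}-1_{C_2}$. By Lemma~\ref{fourier}, $\widehat h(S)=2^{N/2}a_S$ with $a_S\in\Z$. Parseval's identity gives $\sum_S a_S^2=\langle h,h\rangle=2v$, so
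$$\|h\|_A=2^{-N/2}\sum_S|a_S|\leq 2^{-N/2}\cdot 2v\leq K.$$
Apply Proposition~\ref{sanders}. A coset of $U_i$ and a coset of $U_j$ have $0$ or $|U_i\cap U_j|$ common vectors. Hence $2v=\langle h,h\rangle$ is a sum of at most $4K^2$ terms $c\,2^d$, with integers $|c|\leq\exp(O(K^5))$ and $0\leq d\leq N$. There are $\exp(O(K^7+K^2\log N))$ such sums.
\end{demo}

\section{Intersection of perfect codes}\label{numbers}

In this section $m\geq 10$. By Lemma~\ref{cubes}, two cubes whose matchings form a single cycle have inner product $\pm2$, so they allow the finest possible adjustment of an intersection number. The main task is to place such cubes in two codes which are almost equal. We do this in Subsection~\ref{close} and fill the range in Subsection~\ref{fill}.

\subsection{Two close codes}\label{close}

Write $G=A\times\F_2^2$, where $A=\F_2^r$ and $r=m-2$. We call the four sets $B_{ij}=A\times\{ij\}$ blocks and identify $A$ with $B_{00}$. The entries of $y\in A$ are indexed modulo $r$. Let $a=(1,0,\ldots,0)\in A$ and define three involutions of $A$ by
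$$(\rho_1y)_i=y_{1-i},\qquad(\rho_2y)_i=y_{-i},\qquad\tau y=y+F(y_1,\ldots,y_{r-1})\,a,$$
where $F$ is a Boolean function. Then
$$\rho_2\rho_1\tau y=(y_1,\ldots,y_{r-1},\,y_0+F(y_1,\ldots,y_{r-1})).$$
We take for $F$ the feedback function of a de Bruijn sequence \cite{dB46}, so that this permutation is a single cycle on $A$. For $i=1,2$, the nonzero subspace $V_i=(1+\rho_i)A$ is fixed pointwise by $\rho_i$, and so $|V_i|\leq 2^{r/2}$. Note also that $\rho_2a=a$.

Consider the matchings with the following edges, for $y\in A$:
$$\begin{array}{lll}
\varphi: & (y,00)\leftrightarrow(y,10), & (y,01)\leftrightarrow(\rho_1y,11),\\
\psi: & (y,00)\leftrightarrow(\tau y,01), & (y,10)\leftrightarrow(\rho_2y,11).
\end{array}$$
Applying $\psi,\varphi,\psi,\varphi$ in this order sends $(y,00)$ to $(\rho_2\rho_1\tau y,00)$. Therefore
\begin{equation}\label{ham}
\orb(\varphi,\psi)=1.
\end{equation}
Define linear maps from $\F_2^N$ to $A$ by
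$$\lambda_i(x)=\sum_{(y,11)\in x}(y+\rho_iy)\quad(i=1,2),\qquad\lambda_3(x)=\sum_{(y,01)\in x}(y+\tau y).$$
Let $H_1,H_2,H_3\subset\E$ be given by the equations $\sigma=\lambda_1$, $\sigma=\lambda_2$ and $\sigma=\lambda_2+\lambda_3$, respectively. These are linear codes. Indeed, for $i=1,2$, the set $H_i$ is the image of $H$ when $B_{11}$ is permuted by $\rho_i$, and $H_3$ is the image of $H_2$ when $B_{01}$ is permuted by $\tau$. Under these permutations $\varphi$ and $\psi$ come from translations. So $H_1$ contains a half of $R_\varphi$, and $H_3$ contains a half of every $\psi$-cube which it meets.

We can also reach these codes by switchings. For $i=1,2$ and $0\neq t\in V_i$, the map $\lambda_i$ is constant on each $t$-cube. Let $\mathcal S_i$ be the family of all $t$-cubes, $0\neq t\in V_i$, on which $\lambda_i=t$ and $\sigma\in\{0,t\}$. The cubes of $\mathcal S_i$ are pairwise disjoint, and switching all of them turns $H$ into $H_i$. Likewise, $\lambda_2$ and $\lambda_3$ are constant on each $a$-cube. The family $\mathcal S_3$ of $a$-cubes on which $\lambda_3=a$ and $\sigma+\lambda_2\in\{0,a\}$ turns $H_2$ into $H_3$.

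We only make the switchings which are needed. Put $K=R_\varphi$ and $W=R_\psi+R_a$, and let
\begin{align*}
\mathcal A&=\{Q\in\mathcal S_1\mid Q\text{ meets }K\},\\
\mathcal B&=\{Q\in\mathcal S_2\mid Q\text{ meets }W\},\\
\mathcal B_0&=\{Q\in\mathcal B\mid Q\text{ meets $K$ or a cube of }\mathcal A\},\\
\mathcal D&=\{Q\in\mathcal S_3\mid Q\subset W\}.
\end{align*}
Switch in $H$ the pairwise disjoint cubes of $\mathcal A\cup(\mathcal B\setminus\mathcal B_0)$. The resulting code agrees with $H_1$ on $K$, so we can then switch $K$. Call this code $C_1$.

Starting again from $H$, switch $\mathcal B$. The result agrees with $H_2$ on $W$, so we can switch $\mathcal D$ and obtain a code which agrees with $H_3$ on $W$. Let $\mathcal L$ be the family of $\psi$-cubes in $W$ which meet $H_3$. For any $\mathcal J\subseteq\mathcal L$ we can now switch $\mathcal J$, and we call the result $C_2(\mathcal J)$. The matchings $\psi$ and $a$ commute and have orbits of size four. Since $H_3$ contains a half of $R_a$, it follows that
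\begin{equation}\label{many}
|\mathcal L|\geq\mu/2^{N/4}=2^{N/4-1}.
\end{equation}

\begin{lemm}\label{distance}
For every $\mathcal J$ we have $\eta(C_1,C_2(\mathcal J))\geq M-\frac N2\,2^{25N/32}$.
\end{lemm}

\begin{demo}
The cubes of $\mathcal B\setminus\mathcal B_0$ are switched in both codes. Subtracting the indicator functions, we get
\begin{equation}\label{diff}
M-\eta(C_1,C_2(\mathcal J))\leq\mu\,(|\mathcal B_0|+|\mathcal A|+1+|\mathcal D|+|\mathcal J|).
\end{equation}
The space $W$ and the spaces $R_\varphi+R_t$, $0\neq t\in V_1$, have dimension $3N/4$. Hence $|\mathcal A|+1+|\mathcal D|+|\mathcal J|\leq(|V_1|+2)2^{N/4}$.

An $s$-cube of $\mathcal B_0$, where $0\neq s\in V_2$, is contained in
\begin{equation}\label{cones}
(R_\varphi+R_t+R_s)\cap(R_\psi+R_a+R_s)
\end{equation}
for some $0\neq t\in V_1$. Let $U=\langle t,s,\rho_1s\rangle$, which is invariant under $\rho_1$. The sets
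$$(y+\langle t,s\rangle)\times\{00,10\},\qquad (y+U)\times\{01\}\ \cup\ (\rho_1y+U)\times\{11\}$$
are invariant under $\varphi,t,s$ and have sizes at most $8$ and $16$. Thus $\orb(\varphi,t,s)\geq N/16+N/32$. Similarly, with $U'=\langle a,s\rangle$, the sets
$$(y+U')\times\{00,01\},\qquad (y+U')\times\{10\}\ \cup\ (\rho_2y+U')\times\{11\}$$
show that $\orb(\psi,a,s)\geq N/8$. By (\ref{ham}), the two spaces in (\ref{cones}) have sum $\E$. So their intersection has dimension at most
$$\frac{29N}{32}+\frac{7N}{8}-(N-1)=\frac{25N}{32}+1.$$
There are at most $2^r=N/4$ pairs $(t,s)$, whence $\mu|\mathcal B_0|\leq\frac N4 2^{25N/32}$. The other terms of (\ref{diff}) add up to less than this bound.
\end{demo}

\begin{lemm}\label{residues}
As $\mathcal J$ varies, $\eta(C_1,C_2(\mathcal J))$ takes every even residue modulo $2^{N/4}$.
\end{lemm}

\begin{demo}
Adding a cube $Q$ to $\mathcal J$ changes the intersection number by $w_Q=\pm\langle 1_{C_1},h_Q\rangle$, independently of the other cubes. The function $1_{C_1}$ is the sum of $1_H$, of $\pm h_K$, and of sign functions of $t$-cubes with $t\in A$. By (\ref{ham}) and Lemma~\ref{cubes}, $\langle h_K,h_Q\rangle=\pm2$. All the other summands, and also $h_Q$, are invariant under adding either of the two vectors $B_{00}\cup B_{01}$ and $B_{10}\cup B_{11}$. Their inner products with $h_Q$ are therefore divisible by four, and $w_Q\equiv2\pmod4$.

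Thus each $w_Q$ generates the group of the $2^{N/4-1}$ even residues. Each new $w_Q$ enlarges the set of subset sums, unless this set is already the whole group. We conclude by (\ref{many}).
\end{demo}

\subsection{Existence of the intersection numbers}\label{fill}

\begin{theo}\label{main}
For any $m\geq10$ and any even $\eta$ with $0\leq\eta\leq M-N2^{25N/32}$, there exist two extended perfect codes of length $N=2^m$ with intersection number $\eta$.
\end{theo}

\begin{demo}
Since $N2^{31N/32}\leq2^N/N^2$ for $m\geq10$, by (\ref{AHS}) we may assume that $\eta\geq N2^{31N/32}$. Let $b=(0,10)\in G$, and let $Z$ be the union of the subspaces
$$R_\varphi+R_t+R_a+R_b\quad(0\neq t\in V_1),\qquad R_\psi+R_s+R_a+R_b\quad(0\neq s\in V_2).$$
In both cases the orbits have size at most $32$. In the first case an orbit lies in two blocks, over $\{y,\rho_1y\}+\langle t,a,\rho_1a\rangle$. In the second it lies in four blocks, over $\{y,\rho_2y\}+\langle a,s\rangle$. Hence $|Z|\leq\sqrt N\,2^{31N/32}<M$.

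All the cubes switched so far lie in $Z$, so both codes agree with $H$ outside $Z$. The set $Z$ is invariant under $R_a+R_b$. Therefore $H\setminus Z$ is a disjoint union of halves of $a$-cubes, and also of halves of $b$-cubes, where all these cubes avoid $Z$.

By Lemma~\ref{residues}, choose $C_2=C_2(\mathcal J)$ with $\eta(C_1,C_2)\equiv\eta\pmod{2^{N/4}}$. Switch in $C_1$ one half $P\subset H\setminus Z$ of a $b$-cube, which lowers the intersection number by $\mu$. Exactly $2^{N/4-1}$ of the above halves of $a$-cubes meet $P$, each of them in $2^{N/4}$ vectors. Switching such a half in $C_2$ lowers the intersection number by $\mu-2^{N/4}$, while switching one which misses $P$ lowers it by $\mu$. No common vectors are created, because the new halves have $\sigma=a$, whereas $\sigma\in\{0,b\}$ on $C_1\setminus Z$.

Using fewer than $2^{N/4-1}=\mu/2^{N/4}$ switchings of the first kind, we make the intersection number congruent to $\eta$ modulo $\mu$. By Lemma~\ref{distance}, it is then at least
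$$M-\tfrac N2\,2^{25N/32}-2^{3N/4}\geq\eta.$$
Now make the switchings of the second kind one at a time. The intersection number decreases in steps of $\mu$ and ends at a value not exceeding $|Z|+2^{3N/4}\leq\eta$. So at some step it is equal to $\eta$.
\end{demo}

\section{Intersection of partitions into perfect codes}\label{matrices}

From now on $m$ is sufficiently large, and the notation of Section~\ref{numbers} is no longer in force. We construct two colorings which can be modified independently on many parts of $\E$. A few of these parts are used to prescribe the intersection matrix modulo a large power of two. The remaining parts then produce the matrix itself.

\subsection{Regions and a basic pair of colorings}

Suppose that $G$ is divided into blocks of the same size $q\geq4$. A {\em region} is the set of all vectors of $\E$ with given parities on the blocks. An odd vector adjacent to a region $X$ has exactly $q$ neighbors in $X$, obtained by changing the coordinates of one block. A {\em local coloring} of $X$ uses $q$ colors and gives different colors to each such set of $q$ neighbors. If a coloring restricts to a local coloring of $X$, we may replace this restriction by any other local coloring with the same colors. This is the freedom used in the product construction of Phelps \cite{Phe84}.

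\begin{lemm}\label{local}
Let $\varphi$ be a matching whose edges lie inside the blocks, and let $Q$ be a $\varphi$-cube in a region $X$. Then $X$ has a local coloring whose classes are cosets of one subspace, and in which two prescribed colors occupy the two halves of $Q$. The classes of these two colors together form a union of $\varphi$-cubes with monochromatic halves.
\end{lemm}

\begin{demo}
Label each block bijectively by $\F_2^{\log_2q}$, so that the labels on every edge of $\varphi$ differ by the same element. Color a vector by the sum of its labels, and rename the colors.
\end{demo}

Let $\ell$ be the power of two with $20m\leq\ell<40m$, and put
$$L=2^k=\ell^3,\qquad q=N/L,\qquad u=2^{N-L}/q.$$
Write $G=A\times B$ with $|A|=q$ and $|B|=L$. Fix a linear map $p$ from $B$ onto a space of size $\ell$, a basis $b_1,\ldots,b_k$ of $B$, and $b_0=0$. Split $A$ into a hyperplane $A_0$ and its complement $A_1$. The $2L$ sets of colors $A_\varepsilon\times\{b\}$ are called {\em cells}, and the sets
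$$J_{s,b}=A_0\times\{b\}\ \cup\ A_1\times\{b+b_s\}\qquad(0\leq s\leq k,\ b\in B)$$
are called {\em palettes}. For fixed $s$ they partition $G$. As $b_1,\ldots,b_k$ span $B$, the palettes are the edges of a connected graph on the cells. Finally, let $w_s=2/L$ for $s\geq1$ and $w_0=1-2k/L$.

We use three systems of blocks: the {\em small} blocks $A\times\{b\}$, the {\em left} blocks $A\times p^{-1}(z)$, and the {\em right} blocks $A\times(p\theta)^{-1}(z)$. Here $\theta$ is a permutation of $B$, chosen in the next lemma. The corresponding regions receive the same names. Left and right regions are unions of small regions.

\begin{lemm}\label{basic}
There are a permutation $\theta$ and colorings $f_0,g_0$ such that:
\begin{enumerate}
\item[(i)] $f_0$ is a local coloring on every left region, and $g_0$ on every right region.
\item[(ii)] On every small region both are local colorings. They have the same classes, which are cosets of size $u$, and each of them uses a palette. We call this pair of palettes the {\em type} of the region.
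\item[(iii)] The fraction of small regions of type $(J_{s,b},J_{t,b'})$ is $w_sw_t/L^2$.
\item[(iv)] Only $\emptyset$ and $G$ are unions both of left blocks and of right blocks.
\end{enumerate}
\end{lemm}

\begin{demo}
Let $\mathcal F$ be the space of Boolean functions on $B$ spanned by the linear functions and by the functions of $p(b)$. Its dimension is at most $\ell+k$. An element of $\mathcal F$ is either constant on every fiber of $p$ or balanced on every fiber, so a nonconstant element takes both values at least $\ell^2$ times. A random permutation carries one given nonconstant element to another with probability at most $\binom L{\ell^2}^{-1}\leq2^{-\ell^2}$. Hence we can choose $\theta$ so that $\mathcal F$ and $\mathcal F\circ\theta$ have only the constants in common. This gives (iv).

For $1\leq s<t\leq k$, choose pairwise disjoint cosets $S_{st}$ of $\langle pb_s,pb_t\rangle$ in $p(B)$. This can be done greedily, as their total size is less than $2k^2<\ell/4$. For $s\geq1$, let $Y_s$ be the set of vectors in $\E$ which have even weight on $A\times p^{-1}(S_{st})$ for all $t>s$, and odd weight on $A\times p^{-1}(S_{ts})$ for all $1\leq t<s$. These sets are pairwise disjoint. Each $Y_s$ is a union of left regions and also a union of $(0,b_s)$-cubes. Let $Y_0$ be the rest of $\E$.

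For $x\in Y_s$ with $\sigma(x)=(a,b)$, put $f_0(x)=(a,b)$ if $a\in A_0$ and $f_0(x)=(a,b+b_s)$ if $a\in A_1$. This is a coloring, because it is obtained from $\sigma$ by switching disjoint cubes. Let $g_0$ be the composition of $f_0$ with the coordinate permutation $(a,b)\mapsto(a,\theta b)$. On a left region $f_0$ is $\sigma$ with renamed colors, which gives (i). On a small region the classes of both colorings are the level sets of the $A$-component of $\sigma$, which gives (ii).

For a uniform $x\in\E$, the vector $z\in\F_2^B$ of its parities on the small blocks is uniform of even weight. Scalar products of $z$ with functions which are linearly independent modulo the constants are therefore independent uniform bits. No nonempty union of the sets $p^{-1}(S_{st})$ has an affine indicator function, since its size is less than $L/2$. Thus $x\in Y_s$ with probability $w_s$, independently of the $B$-component of $\sigma(x)$, which is uniform. So $f_0$ uses $J_{s,b}$ with probability $w_s/L$. The palettes of $f_0$ and $g_0$ depend only on the scalar products of $z$ with $\mathcal F$ and with $\mathcal F\circ\theta$, respectively. They are therefore independent, and (iii) follows.
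\end{demo}

\subsection{Prescribing the matrix modulo $u$}

The next lemma is a variant of the known fact that the Hamiltonicity matrix of matchings contains large identity submatrices, see \cite{CKN18}.

\begin{lemm}\label{family}
There are matchings $\varphi_\xi$ with edges inside the left blocks and matchings $\psi_\xi$ with edges inside the right blocks, for $\xi\in\F_2^{m+L}$, such that
$$\orb(\varphi_\xi,\psi_\zeta)=1+|\xi+\zeta|.$$
\end{lemm}

\begin{demo}
Regard each coordinate as an edge joining its left block to its right block. This bipartite multigraph has even degrees and is connected by (iv). It has an Euler circuit in which $q-1$ coordinates of one small block are consecutive. To get one, remove $q-2$ of these parallel edges, take an Euler circuit, and insert them after one of the two which remain.

Consecutive coordinates of the circuit share alternately a left block and a right block. This defines $\varphi_0$ and $\psi_0$, with one orbit. Inside the chosen small block take $m+L$ edge-disjoint paths $v_0v_1v_2v_3v_4$ of this alternating cycle, each starting with an edge of $\varphi_0$. On the $i$th path use the following edges:
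$$\begin{array}{c|cc}
 & \xi_i=0 & \xi_i=1\\ \hline
\varphi_\xi & v_0v_1,\ v_2v_3 & v_0v_3,\ v_1v_2\\
\psi_\xi & v_1v_2,\ v_3v_4 & v_2v_3,\ v_1v_4
\end{array}$$
If $\xi_i=\zeta_i$, the edges of $\varphi_\xi$ and $\psi_\zeta$ form a path from $v_0$ to $v_4$ through all five coordinates. Otherwise they form a shorter path from $v_0$ to $v_4$ and one separate orbit of size two.
\end{demo}

Fix a spanning tree $\mathcal T$ on the set of colors such that each of its edges lies in some palette. For an edge $e=\{i,j\}$, let $v_e\in\Z^G$ be the difference of the unit vectors at $i$ and $j$. The matrices $P_{e,e'}=v_ev_{e'}^T$ form a basis of the lattice $\Lambda$ of integer matrices with zero line sums. Each coefficient of a matrix in this basis is, up to sign, the sum of the entries of a submatrix.

\begin{lemm}\label{modu}
For any admissible matrix $D$ there are colorings $f,g$ with $I(f,g)\equiv D\pmod u$ which agree with $f_0,g_0$ outside a set $\Omega$, where $\Omega$ is a union of small regions and $|\Omega|\leq N^{-15}M$.
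\end{lemm}

\begin{demo}
For all $e,e'\in\mathcal T$ and $1\leq j<\log_2u$, we prepare a choice between two states. Changing the state will add to the intersection matrix a fixed element of
\begin{equation}\label{effect}
2^jP_{e,e'}+2^{j+1}\Lambda,
\end{equation}
whatever the other states are. Initially $D-I(f,g)\in2\Lambda$. Making the choices for $j=1,2,\ldots$ in this order, we then reach $D-I(f,g)\in u\Lambda$.

There are at least $N^{20}/2$ regions of each of the three kinds, and we use at most $4N^3$ regions in total. So their union $\Omega$ has size at most $4N^32^{N-\ell}\leq N^{-15}M$. By (iii), every type occupies a fraction at least $4/L^4$ of $\E$, so all the regions requested below are available.

\medskip\noindent
Case 1: $j<L$. Give the edges of $\mathcal T$ different labels $\xi(e)\in\F_2^m$. Using Lemma~\ref{family}, put $\varphi_e=\varphi_{(\xi(e),0)}$ and $\psi_{e,j}=\psi_{(\xi(e),\zeta_j)}$, where $\zeta_j\in\F_2^L$ has weight $j-1$. Then $\orb(\varphi_d,\psi_{e,j})$ equals $j$ if $d=e$ and is larger otherwise.

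For each $e$ take a different left region on which $f_0$ uses both colors of $e$. Recolor it by Lemma~\ref{local}, so that these colors occupy the halves of a $\varphi_e$-cube $K_e$. Call the resulting coloring $f_1$, and let $f$ be obtained from it by switching all the cubes $K_e$.

For each $(e,e',j)$ take a different right region on which $g_0$ uses both colors of $e'$. This region is a union of $\psi_{e,1}$-cubes, so it meets $K_e$ by Lemma~\ref{cubes}. Hence it contains a $\psi_{e,j}$-cube $Q$ which meets $K_e$. Recolor the region in $g_0$, so that the colors of $e'$ occupy the halves of $Q$. The choice is whether to switch $Q$ or not.

This switching adds $\pm\omega v_{e'}^T\in\Lambda$ to the matrix, where $\omega_i=\langle1_{f^{-1}(i)},h_Q\rangle$. Each class of $f_1$ is a disjoint union of affine subspaces of codimension at most $L+m$. Such a subspace meets a half of $Q$ in a multiple of $2^{N/2-1-L-m}$ vectors, and so in a multiple of $2^L$. Therefore
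$$\omega\equiv\sum_{d\in\mathcal T}\pm\langle h_{K_d},h_Q\rangle v_d\pmod{2^L}.$$
By Lemma~\ref{cubes}, $\omega\equiv2^jv_e\pmod{2^{j+1}}$, which gives (\ref{effect}).

\medskip\noindent
Case 2: $j\geq L$. Take two small regions of the same type $(J,J')$, with $e\subset J$ and $e'\subset J'$, disjoint from all the regions already used. On the first of them we arrange a family of disjoint cubes with the colors $e$ in $f$ and a family of disjoint cubes with the colors $e'$ in $g$. We require that the sums $h$ and $h'$ of their sign functions, oriented according to the colors, satisfy $\langle h,h'\rangle=\pm2^j$.

If $j\leq N/2$, we take two intersecting cubes whose matchings lie inside the small blocks and have $j$ orbits, and we apply Lemma~\ref{local}. Such matchings exist because each of the $L$ blocks can contain any number of orbits from $1$ to $q/2$. If $j>N/2$, we use the same local coloring from Lemma~\ref{local} for $f$ and $g$, up to the names of the colors, and take the same $2^{j-N/2}$ cubes in both. There are enough of them, since two classes contain $2u>2^j$ vectors.

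Copy this arrangement to the second region by a translation. Let $I_{\varepsilon\varepsilon'}$ be the contribution of one region to the matrix, where $\varepsilon,\varepsilon'\in\{0,1\}$ indicate whether the two families are switched. The two states are $I_{00}+I_{11}$ and $I_{01}+I_{10}$. Their difference is $\pm\langle h,h'\rangle P_{e,e'}=\pm2^jP_{e,e'}$.
\end{demo}

\subsection{The typical intersection matrices}

The average entry of an admissible matrix is $\bar d=M/N$. We call an entry {\em low} if it is less than $N^{-1/5}\bar d$. An admissible matrix is {\em typical} if all its entries lie between $N^{-3}\bar d$ and $m^2\bar d$, and at most $N^{19/10}$ of them are low.

\begin{lemm}\label{real}
Let $D$ be typical. After a permutation of its rows and of its columns, we can write $D=\sum_{s,t=0}^kw_sw_tD^{st}$, where the real matrices $D^{st}$ satisfy $D^{st}\geq D/2$ entrywise, and every submatrix $J_{s,b}\times J_{t,b'}$ of $D^{st}$ has all its line sums equal to $M/L$.
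\end{lemm}

\begin{demo}
Permute the rows and the columns at random. By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, the average of a given line over a given cell differs from $\bar d$ by more than $N^{-1/3}\bar d$ with probability at most $2\exp(-qN^{-2/3}/m^4)$. Since $L=O(m^3)$, we can fix permutations for which this never happens.

For $v\in\R^G$, let $c(v)\in\R^G$ be equal, on each cell, to the average of $v$ on that cell minus the average of $v$ on $G$. Fix a spanning tree of the graph whose vertices are the cells and whose edges are the palettes. Then $c(v)$ is a unique combination of the differences of the indicators of two cells adjacent in this tree, with coefficients at most $2L\|c(v)\|_\infty$ in absolute value. Collecting the palettes $J_{s,b}$ with the same $s$, we obtain linear maps $c_s$ such that
$$c=\sum_sw_sc_s,\qquad\|c_s(v)\|_\infty\leq L^2\|c(v)\|_\infty,$$
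and $c_s(v)$ has sum zero on every $J_{s,b}$. Put $E_s=c_s-c$. Then $\sum_sw_sE_s=0$, the map $E_s$ vanishes on constant vectors, and the average of $v+E_sv$ on each $J_{s,b}$ is the average of $v$ on $G$. Hence the matrices
$$D+F^{st}=(1+E_s)D(1+E_t)^T$$
have the required line sums, and $\sum w_sw_tF^{st}=0$. Moreover, $\|E_sv\|_\infty\leq2L^2\|c(v)\|_\infty\leq4L^2\|v\|_\infty$. So the entries of $F^{st}$ are at most $12L^4N^{-1/3}\bar d$ in absolute value.

It remains to protect the low entries. Let $(i,j)$ be a low position. Call $(i',j')$ a {\em partner} of it if $i'$ is in the cell of $i$, $j'$ is in the cell of $j$, and none of $(i,j')$, $(i',j)$, $(i',j')$ is low. In each cell, each line has average at least $\bar d/2$, and so it has at least $q/(8m^2)$ entries which are at least $\bar d/4$. Thus there are at least $q^2/(64m^4)-N^{19/10}\geq q^2/(100m^4)$ partners. Let $Q_{ij}$ be the average, over the partners, of the matrix with $1$ at $(i,j)$ and $(i',j')$, with $-1$ at $(i,j')$ and $(i',j)$, and with zeros elsewhere. Define
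$$D^{st}=D+F^{st}-\sum_{(i,j)\text{ low}}F^{st}_{ij}Q_{ij}.$$
The correction preserves the required line sums and the weighted sum $D$. At the low positions $D^{st}$ equals $D$. Any other position is a corner of at most $q^2$ of the rectangles used, so there
$$|D^{st}-D|\leq(1+100m^4)\,12L^4N^{-1/3}\bar d\leq\tfrac12N^{-1/5}\bar d.$$
Therefore $D^{st}\geq D/2$.
\end{demo}

\begin{theo}\label{typical}
For all sufficiently large $m$, every typical matrix is the intersection matrix of two partitions of $\E$ into extended perfect codes.
\end{theo}

\begin{demo}
Since colors can be renamed, we may assume that $D$ is ordered as in Lemma~\ref{real}. Take $f,g,\Omega$ from Lemma~\ref{modu}, and let $I_\Omega$ be the contribution of $\Omega$ to $I(f,g)$. By (ii), a small region of type $\kappa=(J,J')$ outside $\Omega$ contributes $u$ times a permutation matrix on $J\times J'$. We can choose this permutation freely, by renaming the colors of $g$ in the region. In particular, $Z=(D-I_\Omega)/u$ is an integer matrix.

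Let $n_\kappa$ be the number of small regions of type $\kappa$, and let $n'_\kappa$ be the number of those outside $\Omega$. By K\H{o}nig's theorem, a nonnegative integer matrix with all line sums $n'_\kappa$ is a sum of $n'_\kappa$ permutation matrices. So it is enough to write $Z=\sum_\kappa Z_\kappa$, where $Z_\kappa$ is a nonnegative integer matrix on $J\times J'$ with line sums $n'_\kappa$.

Put $\delta=N^{-15}M/u$. We have $\delta\geq1$, because $M/u=2^{L-1}/L$. Also $0\leq n_\kappa-n'_\kappa\leq\delta$, and the entries of $I_\Omega/u$ are at most $\delta$. For $\kappa=(J_{s,b},J_{t,b'})$, let $X_\kappa$ be the corresponding submatrix of $w_sw_tD^{st}/u$. Then $\sum_\kappa X_\kappa=D/u$. The line sums of $X_\kappa$ are $w_sw_t2^{L-1}/L^2=n_\kappa$, by (iii), and its entries are at least
$$\frac{2N^{-3}\bar d}{L^2u}\geq N^{10}\delta.$$

Round down the entries of $X_\kappa$ outside its last row and column, and complete the result to an integer matrix $Z'_\kappa$ with line sums $n'_\kappa$. No entry moves by more than $q^2+q\delta\leq N^2\delta$. The matrix $Z-\sum_\kappa Z'_\kappa$ belongs to $\Lambda$, since $D$ and $I(f,g)$ have the same line sums. Each position belongs to $(k+1)^2$ types, so the entries of this matrix are at most $N^3\delta$ in absolute value. It is therefore an integer combination of the matrices $P_{e,e'}$ with coefficients at most $N^5\delta$ in absolute value.

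Add each term of this combination to some $Z'_\kappa$ with $e\subset J$ and $e'\subset J'$. The resulting matrices $Z_\kappa$ have sum $Z$ and the correct line sums. Their entries are at least $(N^{10}-N^2-N^7)\delta>0$.
\end{demo}

\begin{theo}\label{count}
As $N=2^m\to\infty$, the proportion of admissible matrices which are intersection matrices tends to one. The number of intersection matrices is
$$(1+o(1))\,\frac{e^{N^2+1/3}}{(2\pi)^{N-1/2}\,N^{N(N-1)}}\left(\frac{2^{N-2}}N\right)^{(N-1)^2}.$$
\end{theo}

\begin{demo}
Let $\mathcal P$ be the polytope of nonnegative real matrices with line sums $M$. We use as coordinates the entries outside the last row and column, divided by two. Then the admissible matrices are the integer points of $\mathcal P$, and $\operatorname{vol}\mathcal P=\nu_N(M/2)^{(N-1)^2}$. Here $\nu_N$ is the volume of the set of doubly stochastic matrices in the coordinates given by those same entries. Canfield and McKay \cite{CM09} proved that
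$$\nu_N=(1+o(1))\,e^{N^2+1/3}(2\pi)^{1/2-N}N^{-N(N-1)}.$$
The unit cubes based at the integer points of $\mathcal P$ consist of matrices with entries at least $-2N$. So they lie in a translate of $(1+2N^2/M)\mathcal P$, and there are at most $(1+o(1))\operatorname{vol}\mathcal P$ admissible matrices. By Theorem~\ref{typical}, it remains to find $(1-o(1))\operatorname{vol}\mathcal P$ typical ones.

Let $X$ be a fixed entry, divided by $\bar d$, of a uniform point of $\mathcal P$. By symmetry its mean is $1$. By the Brunn--Minkowski inequality, $S(x)=\Pr(X\geq x)$ is log-concave, and $S(0)=1$. Markov's inequality gives $S(2)\leq1/2$, and hence $S(x)\leq2^{-x/2}$ for $x\geq2$. For $0<\varepsilon\leq1/2$ and $x\geq\varepsilon$ we have $S(x)\leq S(\varepsilon)^{x/\varepsilon}$. Thus
$$1=\int_0^\infty S(x)\,dx\leq\varepsilon+\frac{\varepsilon}{-\ln S(\varepsilon)},$$
and so $\Pr(X<\varepsilon)\leq2\varepsilon$.

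By the union bound and Markov's inequality, with probability $1-o(1)$ all the entries lie between $2N^{-3}\bar d$ and $m^2\bar d/2$, and at most $N^{19/10}$ of them are less than $2N^{-1/5}\bar d$. Rounding down the coordinates of such a point changes each entry by at most $2N^2$, so it gives a typical matrix. Each matrix arises from a set of volume at most one, which completes the proof.
\end{demo}

\section{Conclusions}

We have studied the intersection problems of \cite{EV98} and \cite{ALS01} without any algebraic assumption on the codes. For partitions, the obvious necessary conditions are almost always sufficient, and this determines the number of intersection matrices asymptotically. For pairs of codes, Theorems~\ref{gaps} and~\ref{main} show that the number of even integers in $[0,M]$ which are not intersection numbers lies between $(\frac14-o(1))N^{1/8}2^{N/2}$ and $N2^{25N/32}$. Their proportion is therefore $2^{-\Theta(N)}$.

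The problem of Etzion and Vardy is not completely settled, since we have not determined the intersection numbers above $M-N2^{25N/32}$. In particular, we do not know whether $25/32$ can be replaced by $1/2+o(1)$. A first step would be to decide whether there are two codes which differ in only $2^{N/2+o(N)}$ codewords and have intersection number congruent to $2$ modulo $4$. It also remains open which of the non-typical admissible matrices are intersection matrices.

\begin{thebibliography}{99}

\bibitem{AHS06} S. V. Avgustinovich, O. Heden and F. I. Solov'eva, On intersection problem for perfect binary codes, {\em Des. Codes Cryptogr.} 39 (2006), 317--322.

\bibitem{ALS01} S. V. Avgustinovich, A. Lobstein and F. I. Solov'eva, Intersection matrices for partitions by binary perfect codes, {\em IEEE Trans. Inform. Theory} 47 (2001), 1621--1624.

\bibitem{dB46} N. G. de Bruijn, A combinatorial problem, {\em Proc. Kon. Ned. Akad. Wetensch.} 49 (1946), 758--764.

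\bibitem{CM09} E. R. Canfield and B. D. McKay, The asymptotic volume of the Birkhoff polytope, {\em Online J. Anal. Comb.} 4 (2009).

\bibitem{CKN18} M. Cygan, S. Kratsch and J. Nederlof, Fast Hamiltonicity checking via bases of perfect matchings, {\em J. ACM} 65 (2018), no. 3.

\bibitem{EV98} T. Etzion and A. Vardy, On perfect codes and tilings: problems and solutions, {\em SIAM J. Discrete Math.} 11 (1998), 205--223.

\bibitem{GS08} B. Green and T. Sanders, A quantitative version of the idempotent theorem in harmonic analysis, {\em Ann. of Math.} 168 (2008), 1025--1054.

\bibitem{HSM10} O. Heden, F. I. Solov'eva and I. Yu. Mogilnykh, Intersections of perfect binary codes, in {\em Proc. IEEE Region 8 SIBIRCON}, 2010.

\bibitem{Hoe63} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\em J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{OPP10} P. R. J. \"Osterg{\aa}rd, O. Pottonen and K. T. Phelps, The perfect binary one-error-correcting codes of length 15: Part II---Properties, arXiv:0903.2749.

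\bibitem{Phe84} K. T. Phelps, A general product construction for error correcting codes, {\em SIAM J. Algebraic Discrete Methods} 5 (1984), 224--228.

\bibitem{Pot12} V. N. Potapov, Cardinality spectra of components of correlation immune functions, bent functions, perfect colorings, and codes, {\em Probl. Inf. Transm.} 48 (2012), 47--55.

\bibitem{RSV06} J. Rif\`a, F. I. Solov'eva and M. Villanueva, On the intersection of additive perfect codes, arXiv:cs/0612015.

\bibitem{San20} T. Sanders, Bounds in Cohen's idempotent theorem, {\em J. Fourier Anal. Appl.} 26 (2020); arXiv:1610.07092.

\bibitem{Vas62} Yu. L. Vasil'ev, On nongroup close-packed codes, {\em Problemy Kibernetiki} 8 (1962), 337--339.

\end{thebibliography}

\end{document}
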